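\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\II}{I\!\!I}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\drho}{\partial_\rho}
\newcommand{\dthe}{\partial_\theta}
\newcommand{\eps}{\varepsilon}

\title[Isometric Immersion by Barriers]{A Short Proof of the Isometric Immersion Theorem for Negatively Curved Surfaces with Finite Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Han, Huang and Wang proved that a complete simply connected surface with negative Gauss curvature and finite total curvature has a smooth isometric immersion in $\R^3$, provided that the curvature splits into a radial factor with a monotonicity property and a mildly oscillating factor. We give a short proof of their theorem. We write the Gauss-Codazzi system in one chart on each side of a geodesic, with the distance from the pole as the time variable near infinity, and we trap the Riemann invariants between explicit barriers. When the curvature decays slowly, the barriers keep the two invariants apart, and linear degeneracy then prevents their derivatives from blowing up. The proof needs no energy estimates and no initial boundary value problem.
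\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(\M,g)$ be a smooth complete simply connected surface whose Gauss curvature $K=-k^2$ is negative, with $k>0$. This paper concerns smooth isometric immersions of $(\M,g)$ in $\R^3$. By the fundamental theorem of surface theory (cf. \cite{HH}), such an immersion exists as soon as some smooth symmetric $2$-tensor $\II$ on $\M$ solves the Gauss-Codazzi system
\begin{equation}\label{e:GC}
\det \II=K\det g,\qquad \nabla_i\II_{jl}=\nabla_j\II_{il}.
\end{equation}
This system is hyperbolic, and it need not have a global solution. Hilbert \cite{Hilbert} showed that there is none for the hyperbolic plane. Efimov \cite{Efimov1,Efimov2} showed the same when $K$ is bounded away from zero, and also when $k$ and $|\nabla k^{-1}|$ are bounded. The latter case includes curvatures that equal the negative inverse square of the distance from a point outside a compact set.

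Yau \cite{Yau} asked for sufficient conditions for existence, and suggested looking at the decay of the curvature. The first such condition for immersions is due to Hong.

\smallskip
\noindent{\bf Theorem A \cite{H}.} {\it Suppose that, in geodesic polar coordinates $(\theta,\rho)$, the function $\rho^{2+\gamma}|K|$ is nonincreasing in $\rho$ for some $\gamma>0$ and all large $\rho$, and that $\dthe\log|K|$, $\dthe^2\log|K|$ and $\rho\dthe\drho\log|K|$ are bounded. Then $(\M,g)$ can be smoothly and isometrically immersed in $\R^3$.}
\smallskip

Cao, Huang and Wang \cite{CHW} treated a class of more slowly decaying curvatures with $\int^\infty k\,d\rho<\infty$. Cao, Han, Huang and Wang \cite{CHHW} then reached the condition of finite total curvature, which amounts to $\int^\infty\rho k^2d\rho<\infty$, and they also allowed $K$ to oscillate.

\subsection{The main result}
Our purpose is to give a short proof of the main theorem of \cite{CHHW}.

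\begin{theorem}[Cao-Han-Huang-Wang]\label{t:main}
Let $(\M,g)$ be a smooth complete simply connected surface with $K<0$ and
\begin{equation}\label{e:total}
\int_\M|K|\,dA_g<\infty .
\end{equation}
Suppose that there are geodesic polar coordinates $(\theta,\rho)$, a constant $\gamma\in(0,1)$ and positive functions $\overline K(\rho)$, $a(\theta,\rho)$ such that, for large $\rho$, the function $\overline K$ is monotone and
\begin{equation}\label{e:decomp}
\rho^{2+\gamma}|K|=\overline K a^2 .
\end{equation}
Suppose also that
\begin{gather}
a,\quad a^{-1},\quad \dthe^i\log a,\quad \rho\,\dthe^i\drho\log a\quad(i=1,2,3)\quad\text{are bounded},\label{e:a-bounds}\\
\int_1^\infty\max_\theta|\drho a|\,d\rho<\infty.\label{e:a-bv}
\end{gather}
Then there is a smooth isometric immersion of $(\M,g)$ in $\R^3$.
\end{theorem}

The proof does not use the bounds on $\rho\dthe^i\drho\log a$ for $i=2,3$, and it uses the one for $i=1$ only when $\overline K$ decreases. Beyond elementary Riemannian geometry, we quote only the fundamental theorem of surface theory and the classical local theory of hyperbolic systems in one space variable.

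\subsection{Strategy and novelties of the proof of Theorem \ref{t:main}}
The proof in \cite{CHHW} first solves \eqref{e:GC} in geodesic coordinates on an unbounded region around a geodesic. It then transfers the solution and two of its derivatives to polar coordinates along the boundary of that region, and solves an initial boundary value problem in the complement by $H^2$ energy estimates. We replace these steps by two devices.

The first is a choice of coordinates. We fix a geodesic $\ell$ through the pole, label the geodesics normal to $\ell$ by $x$, and use a time function $t$ that is constant on $\ell$ and equal to $\rho$ away from $\ell$. On each side of $\ell$ we then have a single Cauchy problem for the slopes $r<s$ of the asymptotic curves, which are the Riemann invariants. Its coefficients have to be estimated only for $x$ in compact sets, because all dependence on $x$ is absorbed by taking the initial data sufficiently small as $|x|\to\infty$.

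The second is a set of four barriers
\[
r_-<r<r_+<0<s_-<s<s_+
\]
for the harder case, in which $\overline K$ increases. The system is linearly degenerate, so these bounds alone give global existence, and we never need to know how the derivatives of $r$ and $s$ behave at infinity. The obstacle is that $r$ and $s$ have size $k$, so the quadratic terms produce relative errors of size $k$, which need not be integrable. However, to leading order these terms are equal in the two equations. They can therefore be cancelled by adding one correction, given by a linear ordinary differential equation, to both $r$ and $s$. The relative errors that remain are integrable by \eqref{e:total}. When $\overline K$ decreases, $k$ is integrable and a direct comparison argument suffices.

Several ingredients are taken from earlier work. The equations for $r$ and $s$ are due to Rozhdestvenski\u\i\ \cite{Rozh}. Solutions with nearly coincident asymptotic directions come from the small parameter method of Poznyak (see \cite{PS}). The gradient bound in Lemma \ref{l:gap} is the argument of Rozhdestvenski\u\i\ and Sidorenko \cite{RS}; the same weighted derivatives appear in \cite{CHW}, and the role of separated characteristics for Monge-Amp\`ere equations is discussed in \cite{Bratkov}. Small decaying data on a geodesic and comparison arguments are the basis of Hong's proof \cite{H}, and Lemma \ref{l:decreasing} follows that approach. The damping of $r+s$, on which our correction relies, was exploited in \cite{CHW,CHHW}, and Lemma \ref{l:G} is a version of the metric estimates there. Invariant regions have also been used to construct immersions of low regularity \cite{CSW,Li}. To our knowledge, the coordinates of Section \ref{s:coord} and the corrected barriers of Lemma \ref{l:increasing} are new.

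\subsection{Organization of the paper}
Section \ref{s:prelim} derives the equations for the Riemann invariants and a criterion for continuing their solutions. Section \ref{s:metric} estimates the metric in polar coordinates. Section \ref{s:coord} introduces the coordinates $(x,t)$ and estimates the coefficients of the system. Section \ref{s:global} constructs the barriers and proves Theorem \ref{t:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Gauss-Codazzi system and asymptotic directions}
We begin with the classical reformulation of \eqref{e:GC} in terms of the null directions of $\II$.

\begin{lemma}\label{l:GC}
Suppose that $\M$ carries two smooth transversal line fields, locally spanned by vector fields $X$ and $Y$ such that
\begin{equation}\label{e:XY}
\nabla_YX+\tfrac12(X\log k)Y\ \text{ is parallel to } X,\qquad
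\nabla_XY+\tfrac12(Y\log k)X\ \text{ is parallel to } Y.
\end{equation}
Then $(\M,g)$ has a smooth isometric immersion in $\R^3$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the area form, and define a symmetric tensor by
\[
\II(X,X)=\II(Y,Y)=0,\qquad \II(X,Y)=k\,\Omega(X,Y).
\]
Neither $\II$ nor \eqref{e:XY} changes when $X$ and $Y$ are multiplied by nonvanishing functions. Thus $\II$ is globally defined, and it satisfies the Gauss equation. We have $\II(X,\cdot)=k\Omega(X,\cdot)$, $\II(\cdot,Y)=k\Omega(\cdot,Y)$ and $\nabla\Omega=0$. Hence
\[
(\nabla_Y\II)(X,X)=-2k\,\Omega(X,\nabla_YX),\qquad (\nabla_X\II)(Y,X)=(Xk)\,\Omega(X,Y).
\]
These agree by the first condition in \eqref{e:XY}. Interchanging $X$ and $Y$ only changes the sign of $\II$, so the second condition gives the other Codazzi equation. Therefore \eqref{e:GC} holds.
\end{proof}

Let $(x,t)$ be coordinates whose $t$-curves are geodesics up to parametrization, so that $\Gamma^x_{tt}=0$. Set
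\[
X=\dt+r\dx,\qquad Y=\dt+s\dx .
\]
Applying $dx-r\,dt$ to the first vector in \eqref{e:XY}, we see that the first condition means
\[
Yr+\Gamma^x_{xt}(r+s)+\Gamma^x_{xx}rs-r\big(\Gamma^t_{tt}+\Gamma^t_{xt}(r+s)+\Gamma^t_{xx}rs\big)+\frac{s-r}{2}X\log k=0 .
\]
By symmetry, \eqref{e:XY} is equivalent to
\begin{equation}\label{e:rs}
r_t+sr_x=F(r,s),\qquad s_t+rs_x=F(s,r),
\end{equation}
where
\begin{equation}\label{e:F}
F(r,s)=\alpha\,\frac{r-s}2-\beta\,\frac{r+s}2+b_1r^2+b_2rs+b_3r^2s
\end{equation}
and
\begin{equation}\label{e:coeff}
\begin{gathered}
\alpha=\dt\log k+\Gamma^t_{tt},\qquad \beta=2\Gamma^x_{xt}-\Gamma^t_{tt},\\
b_1=\Gamma^t_{xt}+\tfrac12\dx\log k,\qquad b_2=\Gamma^t_{xt}-\Gamma^x_{xx}-\tfrac12\dx\log k,\qquad b_3=\Gamma^t_{xx}.
\end{gathered}
\end{equation}

\subsection{Continuation of solutions}
Consider \eqref{e:rs} with smooth coefficients on $\Pi=\R\times[1,\infty)$, and with smooth data at $t=1$ satisfying $-1<r<s<1$. For $1<T\le N$, set
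\[
\Delta_{N,T}=\{(x,t):\ 1\le t<T,\ |x|\le N-t\}.
\]
We call a smooth solution on $\Delta_{N,T}$ \emph{admissible} if $|r|,|s|<1$. The backward integral curves of $X$ and $Y$ then stay in $\Delta_{N,T}$ until they reach $t=1$. We use the classical local theory of diagonal quasilinear systems in the following form (see \cite[Chapter 1]{LY} or \cite[Chapter 1]{RY}).

\begin{enumerate}
\item[(L)] {\it For each $N>1$, an admissible solution exists on $\Delta_{N,T}$ for some $T>1$, and admissible solutions are unique. If $T<N$, and if $\sup\max\{|r|,|s|\}<1$ and $\sup(|r_x|+|s_x|)<\infty$ on $\Delta_{N,T}$, then the solution extends to an admissible solution for a larger $T$.}
\end{enumerate}

Differentiating \eqref{e:rs} gives
\begin{equation}\label{e:rx}
Yr_x=-r_xs_x+\dx[F(r,s)],\qquad Xs_x=-r_xs_x+\dx[F(s,r)].
\end{equation}
The quadratic term is harmless as long as $r$ and $s$ stay apart.

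\begin{lemma}\label{l:gap}
Every admissible solution on $\Delta_{N,T}$ satisfies $s>r$. If moreover $\inf(s-r)>0$, then $r_x$ and $s_x$ are bounded.
\end{lemma}

\begin{proof}
We have $F(s,r)-F(r,s)=(s-r)\Theta$, where $\Theta=\alpha+b_1(r+s)+b_3rs$ is bounded. Hence
\begin{equation}\label{e:gap}
Y(s-r)=(s-r)(s_x+\Theta),\qquad X(s-r)=(s-r)(r_x+\Theta),
\end{equation}
and so $s-r$ stays positive. By \eqref{e:rx} and \eqref{e:gap}, the functions $P=(s-r)r_x$ and $Q=(s-r)s_x$ satisfy
\[
YP=\Theta P+(s-r)\dx[F(r,s)],\qquad XQ=\Theta Q+(s-r)\dx[F(s,r)].
\]
The right-hand sides are affine in $(P,Q)$ with bounded coefficients. Integration along the characteristics and Gronwall's inequality show that $P$ and $Q$ are bounded. The second assertion follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the Metric and the Curvature}\label{s:metric}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

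From now on the hypotheses of Theorem \ref{t:main} are in force. We may assume that $\overline K$ is smooth and monotone on $[1,\infty)$, and that \eqref{e:decomp} holds there. Indeed, replace $(\log\overline K)'$ by a smooth function of the same sign on $[1,\infty)$, with a difference that is integrable near infinity, and redefine $a$ by \eqref{e:decomp}. For large $\rho$, this adds to $\log a$ a function of $\rho$ with integrable derivative, so \eqref{e:a-bounds} and \eqref{e:a-bv} persist.

Set $\delta=\gamma/2$ and $k_*=\rho^{-1-\delta}\overline K^{1/2}$, so that $k=ak_*$ for $\rho\ge1$. Define
\[
h(\rho)=\frac1{\rho^{2}}\Big(1+\int_1^\rho\tau^2k_*^2\,d\tau\Big),\qquad
\omega(\rho)=h+\rho k_*^2+\rho^{-1-\delta/2}+\max_\theta|\drho\log a| .
\]
In polar coordinates $g=G^2d\theta^2+d\rho^2$, where $G_{\rho\rho}=k^2G$, $G(\theta,0)=0$ and $G_\rho(\theta,0)=1$. We write $G=\rho H$. Then $(\rho^2H_\rho)_\rho=\rho^2k^2H$, and hence
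\begin{equation}\label{e:H}
H_\rho=\frac1{\rho^2}\int_0^\rho\tau^2k^2H\,d\tau\ge0,\qquad
H=1+\int_0^\rho\Big(1-\frac\tau\rho\Big)\tau k^2H\,d\tau\ge1 .
\end{equation}

\begin{lemma}\label{l:G}
The function $\omega$ is integrable on $[1,\infty)$. Moreover, there is a constant $C$ such that, for $\rho\ge1$,
\begin{enumerate}
\item[(i)] $\rho^{-2}\le h\le C/\rho$;
\item[(ii)] $|\dthe^iH|\le C$ and $|\dthe^iH_\rho|\le Ch$ for $0\le i\le3$;
\item[(iii)] $k_*\le C/\rho$ and $h\le Ck_*$, if $\overline K$ is nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G\ge\rho$ and $a^{-1}$ is bounded, \eqref{e:total} gives $\int_1^\infty\rho k_*^2\,d\rho<\infty$. This implies (i). By Fubini's theorem, $\int_1^\infty h\,d\rho=1+\int_1^\infty\rho k_*^2\,d\rho$. Together with \eqref{e:a-bv}, this shows that $\omega$ is integrable.

Let $\|\cdot\|$ be the $C^3$ norm in $\theta$. By \eqref{e:a-bounds}, $\|k^2\|\le Ck_*^2$ for $\rho\ge1$, and $\|k^2\|$ is bounded for $\rho\le1$. The second identity in \eqref{e:H} gives
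\[
\|H\|\le1+C\int_0^\rho\tau\|k^2\|\,\|H\|\,d\tau,
\]
so $\|H\|\le C$ by Gronwall's inequality. The first identity then gives $\|H_\rho\|\le Ch$.

If $\overline K$ is nondecreasing, then
\[
\frac{\rho^2k_*^2}{2\delta}=\overline K(\rho)\int_\rho^\infty\tau^{-1-2\delta}d\tau\le\int_\rho^\infty\tau k_*^2\,d\tau\le C.
\]
Consequently $\tau^2k_*^2(\tau)\le C\tau k_*(\tau)\le C\tau^{-\delta}\overline K(\rho)^{1/2}$ for $1\le\tau\le\rho$. Integrating, we obtain $\rho^2h\le C\rho^{1-\delta}\overline K^{1/2}=C\rho^2k_*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Coordinate Transformation}\label{s:coord}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a complete geodesic $\ell$ through the pole, with arclength $x$ measured from the pole. Since $\M$ is complete, simply connected and negatively curved, the normal exponential map of $\ell$ is a diffeomorphism (cf. \cite[Lemma 10.2.1]{HH}). It gives global coordinates $(x,y)$, where $y$ is the signed distance from $\ell$, and
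\[
g=B^2dx^2+dy^2,\qquad B_{yy}=k^2B,\qquad B(x,0)=1,\quad B_y(x,0)=0 .
\]
We work in the half-plane $y\ge0$, where $y\le\rho\le y+|x|$. The function $\rho^2$ is strictly convex along geodesics, and $\partial_y\rho^2=0$ on $\ell$. Hence $\rho_y>0$ for $y>0$.

Choose a smooth nondecreasing function $\chi(y)$ with $\chi=0$ for $y\le2$ and $\chi=1$ for $y\ge3$, and set
\[
t=(1-\chi)\Big(1+\frac y2\Big)+\chi\rho .
\]
Then
\[
t_y=\frac{1-\chi}2+\chi\rho_y+\chi'\Big(\rho-1-\frac y2\Big)>0,
\]
and $t\to\infty$ as $y\to\infty$. Thus $(x,t)$ maps the half-plane diffeomorphically onto $\Pi=\R\times[1,\infty)$. The $t$-curves are geodesics up to parametrization, and
\[
t=\rho\qquad\text{wherever } t\ge|x|+3 .
\]
From here on, $\dx$ and $\dt$ refer to the coordinates $(x,t)$. We write $n=y_t=|\dt|$. The area element is $D\,dx\,dt$, with $D=Bn$.

The notation $f=O(\phi)$ means that $|f|\le C(x)\phi$ for some continuous function $C(x)$, \emph{whose growth is unrestricted}. We write $f=O_j(\phi)$ if $\dx^if=O(\phi)$ for $0\le i\le j$.

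Let $\psi\in(-\pi/2,\pi/2)$ be the angle defined for $y>0$ by $\partial_y=\cos\psi\,\drho+G^{-1}\sin\psi\,\dthe$, and set $J=\rho\sin\psi$.

\begin{lemma}\label{l:theta}
In the region $t\ge2|x|+3$, we have $|J|\le t/2$, $n=(1-J^2/t^2)^{-1/2}$, and
\[
\theta,\,J=O_3(1),\qquad \theta_t=O_3(t^{-2}),\qquad J_t=O_3(h),\qquad 1/\theta_x=O(1).
\]
\end{lemma}

\begin{proof}
The geodesic equation for the $y$-curves is $\psi_y=-G_\rho\theta_y$. With $\rho$ as the parameter on these curves, we obtain
\begin{equation}\label{e:geodesic}
\frac{d\theta}{d\rho}=\frac{J}{\rho^2H\sqrt{1-J^2/\rho^2}},\qquad \frac{dJ}{d\rho}=-\frac{H_\rho}{H}J .
\end{equation}
By \eqref{e:H}, $|J|$ is nonincreasing. Since $|J|\le\rho$ and $\rho\to|x|$ as $y\to0$, it follows that $|J|\le|x|$. In the stated region $t=\rho$, so $|J|\le t/2$ and $n=1/\cos\psi=(1-J^2/t^2)^{-1/2}$.

For the remaining bounds, it suffices to consider $|x|\le L$ and $t\ge2L+3$, with constants depending on $L$. By Lemma \ref{l:G}, the two right-hand sides in \eqref{e:geodesic}, together with their derivatives in $(\theta,J)$ up to order three, are bounded along the solutions by $Ct^{-2}$ and $Ch$, respectively. Let $Z=(\theta,J)$, which is bounded, and let $1\le i\le3$. If the $x$-derivatives of $Z$ of order less than $i$ are bounded, then differentiating \eqref{e:geodesic} gives
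\[
|\dt\dx^iZ|\le Ch\,(1+|\dx^iZ|).
\]
Since $h$ is integrable, $\dx^iZ$ is bounded. By induction $Z=O_3(1)$, and \eqref{e:geodesic} yields the bounds for $\theta_t$ and $J_t$.

Finally, $B\ge B_y(x,1)(y-1)$ by convexity, where $B_y(x,1)>0$ and $y\ge t-L$. Hence $B\ge t/C$. Comparing area elements, we get $tH|\theta_x|=D=Bn\ge t/C$. Since $H$ is bounded, so is $1/\theta_x$.
\end{proof}

The next lemma contains all the information about the coefficients that we shall need. Here and below, $k_*$, $h$ and $\omega$ are evaluated at $t$.

\begin{lemma}\label{l:coeff}
Set $\mu=kn$ and $\nu=D^2/n^3$. On $\Pi$, the coefficients \eqref{e:coeff} satisfy $\alpha=\dt\log\mu$, $\beta=\dt\log\nu$, and
\begin{gather}
\log(\mu/k_*),\ \log(\nu/t^2)=O_2(1),\qquad b_1,\,b_2=O_1(1),\qquad b_3=O_1(t),\label{e:c1}\\
\alpha=\frac{k_*'}{k_*}+O(\omega),\qquad \beta=\frac2t+O(\omega),\qquad \alpha_x,\,\beta_x=O(1/t).\label{e:c2}
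\end{gather}
\end{lemma}

\begin{proof}
Since $\dt=n\partial_y$ and $\nabla_{\partial_y}\partial_y=0$, we have $\Gamma^t_{tt}=\dt\log n$. We also have the trace identities
\begin{equation}\label{e:trace}
\Gamma^x_{xt}+\Gamma^t_{tt}=\dt\log D,\qquad \Gamma^x_{xx}+\Gamma^t_{xt}=\dx\log D.
\end{equation}
The formulas for $\alpha$ and $\beta$ follow.

The set $t\le2|x|+3$ is compact over each compact interval of $x$, so it suffices to prove the estimates where $t\ge2|x|+3$. There
\[
k=ak_*,\qquad D=tH|\theta_x|,\qquad \mu/k_*=an,\qquad \nu/t^2=H^2\theta_x^2n^{-3}.
\]
Each of the four functions $f=\log a$, $\log H$, $\log|\theta_x|$, $\log n$ satisfies
\begin{equation}\label{e:four}
f=O_2(1),\qquad f_t=O(\omega),\qquad f_{xt}=O(1/t).
\end{equation}
For the last two, this follows from Lemma \ref{l:theta}. For the first two, it follows from $\dx=\theta_x\dthe$ and $\dt=\drho+\theta_t\dthe$, together with \eqref{e:a-bounds} and Lemmas \ref{l:G} and \ref{l:theta}. This proves the assertions about $\mu$, $\nu$, $\alpha$ and $\beta$.

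Since $\nabla^2t=\nabla^2\rho=GG_\rho\,d\theta^2$ and $GG_\rho=tH(H+tH_\rho)=O_1(t)$, we have
\[
\Gamma^t_{xt}=-GG_\rho\theta_x\theta_t=O_1(1/t),\qquad \Gamma^t_{xx}=-GG_\rho\theta_x^2=O_1(t).
\]
By \eqref{e:four}, $\dx\log k$ and $\dx\log D$ are $O_1(1)$. The bounds for $b_1,b_2,b_3$ now follow from \eqref{e:coeff} and \eqref{e:trace}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Global Existence of Solutions}\label{s:global}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\eta(x)$ be a smooth positive function, and set
\[
\eps(x)=\eta+|\eta'|+|\eta''| .
\]
We solve \eqref{e:rs} with the initial data
\begin{equation}\label{e:data}
r=-\eta^2\mu,\qquad s=\eta^2\mu\qquad\text{at } t=1 .
\end{equation}

\begin{proposition}\label{p:global}
There is a positive continuous function $\eps_0(x)$ such that, if $\eps\le\eps_0$ on $\R$, then \eqref{e:rs} and \eqref{e:data} have a smooth solution on $\Pi$ with $s>r$.
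\end{proposition}

We always take $\eps_0\le1$. The functions $C(x)$ implicit in the $O$-notation will not depend on $\eta$, $N$ or $T$. Hence a quantity that is $O(\eps)$ can be made smaller than any given positive constant by decreasing $\eps_0$. We do this finitely many times, and indicate it by the words ``for small $\eps$''.

By \eqref{e:c2}, we can fix a smooth function $A(x)\ge1$ such that
\begin{equation}\label{e:A}
\Big|\alpha-\frac{k_*'}{k_*}\Big|+\Big|\beta-\frac2t\Big|\le A\omega,\qquad |\alpha_x|+|\beta_x|\le\frac{\delta A}{2t}.
\end{equation}
Set
\[
E(x,t)=\exp\Big(5A(x)\int_1^t\omega\,d\tau\Big).
\]
Then $E\ge1$ and $E_t=5A\omega E$. Since $\omega$ is integrable, $E=O_2(1)$.

We use the following first contact principle for an admissible solution on $\Delta_{N,T}$.

\begin{enumerate}
\item[(C)] {\it Let $f_1,\dots,f_m$ be $C^1$ functions that are positive at $t=1$. Suppose that, at every point where all of them are nonnegative, each $f_j$ that vanishes satisfies $Xf_j>0$ or $Yf_j>0$. Then all $f_j$ are positive on $\Delta_{N,T}$.}
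\end{enumerate}
Indeed, otherwise there is by compactness a first time at which some $f_j$ has a zero. Both backward characteristics from that point lie in $\Delta_{N,T}$, so $Xf_j\le0$ and $Yf_j\le0$ there, a contradiction.

We first treat slowly decaying curvature.

\begin{lemma}\label{l:increasing}
Assume that $\overline K$ is nondecreasing. For small $\eps$, every admissible solution of \eqref{e:rs} and \eqref{e:data} satisfies
\[
\tfrac14\eta^2\mu\le -r\le\tfrac12,\qquad \tfrac14\eta^2\mu\le s\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:c1} and Lemma \ref{l:G}(iii), we have
\[
\mu=O_2(k_*),\qquad k_*=O(\mu),\qquad h=O(k_*),\qquad k_*=O(1/t).
\]

{\it Step 1. We define the barriers.} Set
\[
d=\eta^3E\mu,\qquad v_\pm=\eta^2\mu\pm d,\qquad
u_\pm=\frac1\nu\int_1^t\nu\,\big(v_\pm\dx v_\pm+(b_1-b_2)v_\pm^2\big)\,d\tau ,
\]
where the integral is taken at fixed $x$. Since $\alpha=\mu_t/\mu$ and $\beta=\nu_t/\nu$, the pair $(u,v)=(u_\pm,v_\pm)$ satisfies
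\begin{equation}\label{e:uv}
v_t-\alpha v=\pm5A\omega d,\qquad u_t+\beta u=vv_x+(b_1-b_2)v^2 .
\end{equation}
Differentiating $v$, and using $\eta\le\eps\le1$, we get
\begin{equation}\label{e:v-size}
v=O(\eta^2k_*),\qquad v_x=O(\eps\eta k_*),\qquad v_{xx}=O(\eps^2k_*).
\end{equation}
Then \eqref{e:c1} and the definition of $h$ give
\begin{equation}\label{e:u-size}
u=O(\eps\eta^3h),\qquad u_x=O(\eps^2\eta^2h).
\end{equation}
In particular $u=O(\eps d)$. For small $\eps$ we therefore have
\begin{equation}\label{e:order}
|u_\pm|\le\tfrac12d,\qquad d\le\tfrac12\eta^2\mu,\qquad \eta^2\mu\le\tfrac14 .
\end{equation}
The barriers are
\[
s_\pm=u_\pm+v_\pm=\eta^2\mu\pm d+u_\pm,\qquad r_\pm=u_\mp-v_\mp=-\eta^2\mu\pm d+u_\mp .
\]
By \eqref{e:order}, both $s_+-s_-$ and $r_+-r_-$ lie in $[d,3d]$, and $s_\pm$ and $-r_\pm$ lie in $[\frac14\eta^2\mu,\frac12]$. It thus suffices to prove
\begin{equation}\label{e:trap}
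r_-<r<r_+,\qquad s_-<s<s_+ .
\end{equation}
These inequalities hold at $t=1$, where $u_\pm=0$.

{\it Step 2. We insert the barriers in the equations.} Write
\[
\N(\phi,w)=\phi_t+w\phi_x-F(\phi,w),
\]
so that \eqref{e:rs} reads $\N(r,s)=\N(s,r)=0$. For any functions $u$ and $v$, \eqref{e:F} gives
\begin{align*}
\N(u+v,u-v)={}&(v_t-\alpha v)+\big(u_t+\beta u-vv_x-(b_1-b_2)v^2\big)\\
&+uu_x+uv_x-vu_x-2b_1uv-(b_1+b_2)u^2-b_3(u+v)^2(u-v).
\end{align*}
We apply this to $(u,v)=(u_\pm,v_\pm)$ and to $(u,v)=(u_\mp,-v_\mp)$. In both cases, by \eqref{e:uv}, the first bracket equals $\pm5A\omega d$. The second bracket is even in $v$, so it vanishes in both cases. By \eqref{e:v-size} and \eqref{e:u-size}, the second line is
\[
O(\eps^2\eta^4k_*h+\eta^6tk_*^3)=O(\eps\omega d),
\]
because $h+tk_*^2\le\omega$. Hence, for small $\eps$,
\begin{equation}\label{e:corner}
\pm\N(s_\pm,r_\mp)\ge4A\omega d,\qquad \pm\N(r_\pm,s_\mp)\ge4A\omega d .
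\end{equation}

{\it Step 3. We prove \eqref{e:trap}.} The expression $\N(\phi,w)$ is affine in $w$, with slope
\[
\Lambda(\phi)=\frac{\alpha+\beta}2+\phi_x-b_2\phi-b_3\phi^2 .
\]
If $\phi$ is one of the four barriers, then $\phi$ and $\phi_x$ are $O(\eps/t)$. Since $\overline K$ is nondecreasing, $k_*'/k_*\ge-(1+\delta)/t$. Thus, by \eqref{e:A}, for small $\eps$,
\begin{equation}\label{e:slope}
\Lambda(\phi)\ge\frac{1-\delta}{2t}-A\omega+O(\eps/t)\ge-A\omega .
\end{equation}
Consider a point where $r_-\le r\le r_+$ and $s_-\le s\le s_+$, and suppose that $s=s_\pm$ there. Then $0\le\pm(r-r_\mp)\le3d$, so \eqref{e:corner} and \eqref{e:slope} give
\[
\pm X(s_\pm-s)=\pm\N(s_\pm,r)=\pm\N(s_\pm,r_\mp)\pm\Lambda(s_\pm)(r-r_\mp)\ge4A\omega d-3A\omega d>0 .
\]
If instead $r=r_\pm$, the same computation with $r$ and $s$ interchanged gives $\pm Y(r_\pm-r)>0$. Now \eqref{e:trap} follows from (C).
\end{proof}

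For rapidly decaying curvature, we bound the derivatives directly.

\begin{lemma}\label{l:decreasing}
Assume that $\overline K$ is nonincreasing. For small $\eps$, every admissible solution of \eqref{e:rs} and \eqref{e:data} satisfies $|r|,|s|,|r_x|,|s_x|\le\frac12$.
\end{lemma}

\begin{proof}
Set
\[
\Phi=\eta E\,t^{-1-\delta},\qquad \Psi=At^{\delta/2}\Phi\ge\Phi .
\]
Both functions are $O_1(\eps t^{-1-\delta/2})$. In particular they are $O_1(\eps\omega)$, and $t\Psi=O(\eps)$. It therefore suffices to prove, for small $\eps$, that
\begin{equation}\label{e:trap2}
|r|,\,|s|<\Phi,\qquad |r_x|,\,|s_x|<\Psi .
\end{equation}
This holds at $t=1$, where the data are $O_1(\eps\eta)$ and $\Phi=\eta$.

Consider a point where the non-strict form of \eqref{e:trap2} holds. Let $F_0(p,q)=\alpha\frac{p-q}2-\beta\frac{p+q}2$ be the linear part of $F$. By \eqref{e:rs}, \eqref{e:rx} and \eqref{e:c1},
\[
Yr=F_0(r,s)+O(\eps\omega\Phi),\qquad
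Yr_x=F_0(r_x,s_x)+\Big(\alpha_x\frac{r-s}2-\beta_x\frac{r+s}2\Big)+O(\eps\omega\Psi).
\]
By \eqref{e:A}, the term in parentheses has absolute value at most $\frac{\delta A}{2t}\Phi\le\frac{\delta}{2t}\Psi$. Set $\lambda=A\omega-(1+\delta)/t$. Then
\[
Y\Phi=(\lambda+4A\omega)\Phi+O(\eps\omega\Phi),\qquad
Y\Psi=\Big(\lambda+4A\omega+\frac\delta{2t}\Big)\Psi+O(\eps\omega\Psi).
\]
Since $\overline K$ is nonincreasing, $k_*'/k_*\le-(1+\delta)/t$. So \eqref{e:A} gives $\alpha\le\lambda$ and $-\beta\le\lambda$, and therefore
\[
F_0(p,q)\le\lambda p\qquad\text{whenever } |q|\le p .
\]
For small $\eps$, we conclude that
\[
Y(\Phi\mp r)\ge3A\omega\Phi>0\quad\text{if }\pm r=\Phi,\qquad
Y(\Psi\mp r_x)\ge3A\omega\Psi>0\quad\text{if }\pm r_x=\Psi .
\]
The same holds for $s$, with $X$ in place of $Y$. Now \eqref{e:trap2} follows from (C).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:global}]
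For small $\eps$, the data satisfy $-1<r<s<1$. Fix $N>1$, and let $T\le N$ be maximal such that there is an admissible solution on $\Delta_{N,T}$. By Lemmas \ref{l:increasing} and \ref{l:decreasing}, $|r|,|s|\le\frac12$. If $\overline K$ is nonincreasing, then $r_x$ and $s_x$ are bounded by Lemma \ref{l:decreasing}. If $\overline K$ is nondecreasing, then $s-r\ge\frac12\eta^2\mu$ has a positive lower bound on the bounded set $\Delta_{N,T}$, so $r_x$ and $s_x$ are bounded by Lemma \ref{l:gap}. In both cases (L) gives $T=N$.

By uniqueness, the solutions for different $N$ agree on their common domains. The triangles $\Delta_{N,N}$ exhaust $\Pi$, so we obtain a smooth solution on $\Pi$. It satisfies $s>r$ by Lemma \ref{l:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:global} applies to the half-plane $y\ge0$ and, with $-y$ in place of $y$, to the half-plane $y\le0$. Let $\eps_0$ be the minimum of the two resulting functions. There is a smooth $\eta>0$ with $\eta+|\eta'|+|\eta''|\le\eps_0$. For example, take $\eta=\sum_{j\in\mathbb Z}c_j\zeta(x-j)$, where $\zeta$ is smooth, positive on $(-1,1)$ and zero elsewhere, and each $c_j>0$ is sufficiently small.

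With this $\eta$, we obtain on each closed half-plane two smooth transversal line fields satisfying \eqref{e:XY}. We return to the coordinates $(x,y)$. Near $\ell$ we have $t=1+|y|/2$ and $\mu=2k$. By \eqref{e:data}, the two lines along $\ell$ are spanned by
\[
\partial_y-\eta^2k\,\dx\qquad\text{and}\qquad\partial_y+\eta^2k\,\dx
\]
for both half-planes. After interchanging the names of the two fields in $y\le0$, the fields therefore match along $\ell$.

On each side of $\ell$ and near it, their slopes $dx/dy$ solve the system \eqref{e:rs} written in the coordinates $(x,y)$. This system determines all derivatives of the slopes on $\ell$ from their values on $\ell$. Hence the line fields are smooth on all of $\M$, and Lemma \ref{l:GC} gives a smooth isometric immersion of $(\M,g)$ in $\R^3$.
\end{proof}

\end{document}
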